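# Additivity of relative microstates free entropy and freeness with amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlyakhtenko proved that his relative free entropy $\chi(\,\cdot\,|B)$ is additive under ordinary freeness, and conjectured that freeness with amalgamation over $B$ suffices. We show that, once $B$ is embedded in a matrix ultraproduct, it can be enlarged at no cost in entropy so that additivity becomes *equivalent* to freeness with amalgamation. The proof rests on an asymptotic freeness theorem for matrix ensembles with no invariance properties. Without the enlargement, we prove the ultrafilter form of the conjecture for amenable $B$ and disprove it in general. We also show that its converse holds exactly when $B$ is purely atomic.

## 1. Introduction

All von Neumann algebras carry a faithful normal tracial state $\tau$, and embeddings are unital and trace-preserving. "Separable" refers to $\|\cdot\|_2$, and "embeddable" means Connes embeddable. The letters $X,Y$ denote finite self-adjoint tuples, and $B$ is always separable.

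Fix a free ultrafilter $\omega$ on $\mathbb N$ and put $\mathcal M=\prod_\omega (M_k,\operatorname{tr})$. We write $\chi(X|B)$ and $\chi^\omega(X|B)$ for the limsup and ultrafilter versions of Shlyakhtenko's entropy [S1]. For an embedding $\pi:B\to\mathcal M$, let $\chi^\omega(X|\pi)$ be the entropy computed with the microstates of $B$ fixed by $\pi$, as in [JP]. We recall in Section 2 that

$$\chi^\omega(X|B)=\max_\pi\chi^\omega(X|\pi),\qquad \chi(X|B)=\max_\omega\chi^\omega(X|B).\tag{1}$$

### Previous results

Extending Voiculescu's theorem for $B=\mathbb C$ [V2], Shlyakhtenko [S1, Theorem 2.19] proved that

$$\chi^\omega(X,Y|B)=\chi^\omega(X)+\chi^\omega(Y|B)$$

when $X$ is free from $W^*(B,Y)$. After Corollary 2.20 he conjectured that

$$\chi(X,Y|B)=\chi(X|B)+\chi(Y|B)\tag{2}$$

whenever $X$ and $Y$ are free over $B$, that is, free with amalgamation over $B$. The best related results I know are these.

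* For $B=\mathbb C$, additivity with finite values implies freeness. See Biane–Dabrowski [BD], following Hiai–Miyamoto–Ueda [HMU]. For one variable, $\chi(X|B)=\chi(X)>-\infty$ implies that $X$ is free from $B$ [S1, Theorem 4.6].
* There are amalgamated formulas for a different entropy over $L^\infty[0,1]$ [S2], and for free entropy dimension over hyperfinite algebras (Brown–Dykema–Jung [BDJ]).
* The non-microstates entropy $\chi^*$ satisfies the analogue of (2) [V3]. Jekel and Pi [JP] proved $\chi(X|B)\le\chi^*(X:B)$, but this inequality can be strict with both sides finite [O, J2].
* Jekel [J1] proved a chain rule for a different conditional entropy, defined on model-theoretic types.

These microstates additivity results use averaging over a large group that nearly fixes the microstates of the amalgamated algebra. For a general algebra no such group is available.

### New results

The main theorem needs no structural hypothesis on $B$.

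**Theorem A.** Suppose $\chi^\omega(X|\pi)>-\infty$ for an embedding $\pi:B\to\mathcal M$. Then there are a separable algebra $T\supset B$, inside a tracial extension of $W^*(B,X)$, and an embedding $\rho:T\to\mathcal M$ extending $\pi$, with the following properties.

1. $\chi^\omega(X|\rho)=\chi^\omega(X|\pi)$.
2. Let $C\supset T$ be a separable algebra and $Y$ a possibly empty tuple, both in any further tracial extension. Let $\sigma:C\to\mathcal M$ be an embedding extending $\rho$, with $\chi^\omega(Y|\sigma)>-\infty$. Then
$$\chi^\omega(X,Y|\sigma)=\chi^\omega(X|\rho)+\chi^\omega(Y|\sigma)$$
if and only if $X$ is free from $W^*(C,Y)$ over $T$.

For Shlyakhtenko's own quantities this gives:

**Corollary B.** The following hold for $\chi$ and for each $\chi^\omega$.

1. If $\chi(X|B)>-\infty$, there is a separable $T\supset B$ such that copies $X^{1},\dots,X^{m}$ of $X$ that are free over $T$ satisfy, for all $m$,
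$$\chi(X^{1},\dots,X^{m}|T)=m\chi(X|T)=m\chi(X|B).$$
2. If (2) holds with finite values, then $X$ and $Y$ are free over some separable $T\supset B$, and replacing $B$ by $T$ changes none of the three entropies.

The next theorem describes what happens when $B$ is not enlarged.

**Theorem C.**

1. Let $B$ be embeddable and let $D\subset B$ be amenable. If $X$ is free from $W^*(B,Y)$ over $D$, then
$$\chi^\omega(X,Y|B)=\chi^\omega(X|D)+\chi^\omega(Y|B).$$
In particular, the conjecture holds for $\chi^\omega$ over every amenable $B$.
2. The conjecture is false, for $\chi$ and for every $\chi^\omega$. Every separable embeddable algebra lies in a separable embeddable II$_1$ factor $B$ admitting single variables $X,Y$, free over $B$, with
$$\chi(X|B)=\chi(Y|B)=\tfrac12\log2\pi e,\qquad\chi(X,Y|B)=-\infty .$$
The pair $(X,Y)$ can be taken arbitrarily close in norm to a free semicircular pair free from $B$.
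3. Let $B$ be embeddable. The implication "(2) with finite values $\Rightarrow$ freeness over $B$" holds for all $X,Y$ if and only if $B$ is purely atomic. This is true for $\chi$ and for every $\chi^\omega$.

Shlyakhtenko's theorem is the case $D=\mathbb C$ of C(1). Part C(2) uses the non-hyperlinear groups in the recent preprint of Alekseev, Liu and Thom [ALT]. Nothing else here depends on that preprint.

**Scope.** By (1), C(1) also holds for $\chi$ whenever $\chi^\omega(X|D)$ is independent of $\omega$. I do not address that independence, which to my knowledge is open even for $D=\mathbb C$. I also do not decide whether the conjecture can fail with all three entropies finite.

**Sources of ideas.** We construct $T$ by the existential closure argument of model theory. The use of weak Gaussian observations is inspired by entropy-efficient decompositions of measures [E]. Lemma 6 is modelled on the Rokhlin–Sinai theorem that completely positive entropy implies mixing of all orders. Expectations of concentrated matrix ensembles were related to conditional expectations in [HJNS].

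## 2. Laws over subalgebras of $\mathcal M$

Fix $n$ and $R$. Let $\Delta_k$ be the set of $n$-tuples of self-adjoint $k\times k$ matrices of norm at most $R$. Let $\mu_k$ be **arbitrary** finite Borel measures on $\Delta_k$. For a sequence $E=(E_k)$ of Borel subsets put

$$g(E)=\lim_{k\to\omega}k^{-2}\log\mu_k(E_k),$$

and assume $g(\Delta)<\infty$. Note that $g(E\cup F)=\max(g(E),g(F))$. Limits in $k$, and the phrase "almost all $k$", refer to $\omega$.

For a von Neumann subalgebra $A\subset\mathcal M$, let $A\langle t\rangle$ be the algebraic free product of $A$ with the polynomials in self-adjoint variables $t_1,\dots,t_n$. The *law over $A$* of a tuple $X$ in a tracial extension of $A$ is the functional $p\mapsto\tau(p(X))$ on $A\langle t\rangle$. Let $\Sigma(A)$ be the set of laws of tuples with $\|X_i\|\le R$. It is compact for pointwise convergence, since ultralimits of laws are realized in ultraproducts.

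For each $p\in\mathcal M\langle t\rangle$, choose a lift $p^{(k)}$ by replacing its coefficients with bounded representing sequences. Two lifts differ by $o(1)$ in 2-norm, uniformly on $\Delta_k$. For $\lambda\in\Sigma(A)$, finite $P\subset A\langle t\rangle$ and $\varepsilon>0$, define

$$\Gamma_k(\lambda;P,\varepsilon)=\{x\in\Delta_k:|\operatorname{tr}p^{(k)}(x)-\lambda(p)|<\varepsilon\ \text{ for all }p\in P\},$$

$$\operatorname{ent}(\lambda)=\inf_{P,\varepsilon}g(\Gamma(\lambda;P,\varepsilon)).$$

The function $\operatorname{ent}$ does not depend on the lifts and is upper semicontinuous. It can only increase under restriction to a subalgebra.

Say that $E$ *models* $\lambda$ if, for each $(P,\varepsilon)$, we have $E_k\subset\Gamma_k(\lambda;P,\varepsilon)$ for almost all $k$. For nonempty $E_k$, this means that every sequence $x_k\in E_k$ defines a tuple in $\mathcal M$ with law $\lambda$ over $A$. A model satisfies $g(E)\le\operatorname{ent}(\lambda)$. We call it *full* if equality holds.

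**Lemma 1.**

(a) A law over a separable algebra has a full model consisting of relatively open sets.

(b) If $g(E)>-\infty$, there is $\lambda\in\Sigma(\mathcal M)$ with $g(E\cap\Gamma(\lambda;P,\varepsilon))=g(E)$ for all $(P,\varepsilon)$. Consequently $\operatorname{ent}(\lambda)\ge g(E)$, and $\lambda$ extends every law modelled by $E$.

*Proof.* (a) Assume $\operatorname{ent}(\lambda)>-\infty$, since otherwise empty sets suffice. Let finite sets $P_m$ increase to the set of polynomials over a countable generating $\mathbb Q[i]$-$*$-subalgebra. Let $m(k)$ be the largest $m\le k$ with
$$k^{-2}\log\mu_k(\Gamma_k(\lambda;P_m,1/m))\ge\operatorname{ent}(\lambda)-1/m .$$
It exists for almost all $k$, and $m(k)\to\infty$. By Kaplansky density, the sets $\Gamma_k(\lambda;P_{m(k)},1/m(k))$ form a model, and it is full.

(b) Otherwise every $\lambda\in\Sigma(\mathcal M)$ has a basic neighbourhood on which the growth of $E$ drops. Finitely many of these cover $\Sigma(\mathcal M)$. The corresponding sets $\Gamma_k$ cover $\Delta_k$ for almost all $k$, because a sequence of uncovered points would define an uncovered law. This contradicts $g(E\cup F)=\max(g(E),g(F))$. ∎

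**Free entropy.** Take $\mu_k=k^{nk^2/2}\,\mathrm{Leb}$, with Lebesgue measure normalized by $\operatorname{Tr}$, and take $R>\max\|X_i\|$. Identify $B$ with $\pi(B)$. Then $\chi^\omega(X|\pi)$ is, by definition, $\operatorname{ent}$ of the law of $X$ over $B$. The empty tuple has entropy $0$.

The cutoff $R$ is irrelevant, by the argument of [V1]. Given $R'>R>r>\max\|X_i\|$, choose a smooth $f:[-R',R']\to[-R,R]$ with $f'>0$ that is the identity on $[-r,r]$. On a model with cutoff $R'$, only $o(k)$ eigenvalues lie outside $[-r,r]$. Applying $f$ to each matrix therefore gives a model with cutoff $R$. The Jacobian, a product of divided differences of $f$, is $e^{o(k^2)}$.

It follows from the definition that $\chi^\omega(\,\cdot\,|\pi)$ is subadditive. It is unchanged by translating $X$ by self-adjoint elements of $B$, or by conjugating $\pi$ by a unitary.

Shlyakhtenko's definition takes the supremum of the volume over microstates of a finite tuple $b$ from $B$, and then the infimum over tolerances and over $b$. Lifts of $\pi(b)$ are admissible microstates, which gives "$\ge$" in the first formula of (1). For the converse, choose nearly optimal microstates for longer initial segments of a generating sequence, with shrinking tolerances. Diagonalizing as in Lemma 1(a) gives an embedding and a model attaining the value. For the limsup version, make these choices in dimensions $k_1<k_2<\cdots$ that nearly attain the limsup, and take $\omega$ containing $\{k_1,k_2,\dots\}$. See also [JP, §4]. If $B$ is not embeddable, all terms in (1) are $-\infty$.

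## 3. Asymptotic freeness without invariance

In this section the measures $\mu_k$ are arbitrary.

Let $T\subset\mathcal M$ be separable, and let $\lambda_T$ be the law of $X$ over $T$. Its *free extension* $\widehat\lambda_T\in\Sigma(\mathcal M)$ is the law of $X$ in $W^*(T,X)*_T\mathcal M$.

Suppose $\operatorname{ent}(\lambda_T)>-\infty$. By Lemma 1, some extension of $\lambda_T$ to $\mathcal M$ has the same entropy. Call $\lambda_T$ *stationary* if $\widehat\lambda_T$ is the only such extension.

Call an inclusion $T\subset N$ *noise-closed* if, for all self-adjoint $x_1,\dots,x_r\in N$,

$$N\cap\bigcap_{\varepsilon>0}W^*(T,s_1+\varepsilon x_1,\dots,s_r+\varepsilon x_r)=T .$$

Here $s_1,\dots,s_r$ is a standard semicircular family free from $N$.

**Theorem 2.** Let $B\subset\mathcal M$ be separable, and let $\lambda_B\in\Sigma(B)$ have entropy $e_0>-\infty$. Then $\lambda_B$ has a stationary extension $\lambda_T$, over a separable $T\supset B$, with $\operatorname{ent}(\lambda_T)=e_0$. Moreover $T\subset W^*(T,X)$ is noise-closed.

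For the proof, put
$$K=\{\lambda\in\Sigma(\mathcal M):\lambda|_B=\lambda_B,\ \operatorname{ent}(\lambda)\ge e_0\}.$$
This set is compact, and it is nonempty by Lemma 1. The restriction of any $\lambda\in K$ to any algebra containing $B$ has entropy exactly $e_0$.

### Step 1: choosing $T$

**Lemma 3.** There are $\lambda\in K$ and a separable $T$ with $B\subset T\subset\mathcal M$ such that the following holds. Put $\lambda_T=\lambda|_T$, realized in $N=W^*(T,X)$. Let $\lambda'\in K$ extend $\lambda_T$, and realize it in $W^*(\mathcal M,X)\supset N$. Then for every finite tuple $a$ in $\mathcal M$ there is a bounded sequence of tuples $a^{(i)}$ in $T$ with

$$\tau(q(a^{(i)}))\longrightarrow\tau(q(a))\tag{3}$$

for every $*$-polynomial $q$ with coefficients in $N$.

*Proof.* We construct increasing countable $\mathbb Q[i]$-$*$-subalgebras $C_m\subset\mathcal M$ and laws $\lambda_m\in K$, such that $\lambda_{m+1}$ and $\lambda_m$ agree over $T_m=W^*(C_m)$. Start with $T_0=B$ and any $\lambda_0\in K$.

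A *condition* on a law $\nu$ and a tuple $a$ of contractions is a finite list of inequalities
$$|\nu(q_j(t,a))-c_j|<\varepsilon_j .$$
Here the $q_j$ are $*$-polynomials over some $C_m$, $c_j\in\mathbb Q[i]$, and $\varepsilon_j\in\mathbb Q_{>0}$. Each stage creates countably many conditions. So we can treat one condition per stage in such a way that each is eventually treated.

At stage $m$, ask whether the current condition is satisfied by some $\nu\in K$ that agrees with $\lambda_m$ over $T_m$, together with some $a$ in $\mathcal M$. If so, set $\lambda_{m+1}=\nu$ and adjoin $a$ to $C_m$. If not, change nothing.

Let $T=W^*(\bigcup C_m)$ and let $\lambda\in K$ be a cluster point of $(\lambda_m)$. Then $\lambda$ agrees with $\lambda_m$ over $T_m$ for every $m$.

Suppose $\lambda'\in K$ extends $\lambda|_T$ and $(\lambda',a)$ satisfies a condition. This pair was eligible when the condition was treated. Hence $(\lambda,a')$ satisfies the condition for some tuple $a'$ of contractions in $T$. A diagonal choice gives (3) for the countably many polynomials over $\bigcup C_m$ and $X$. Kaplansky density extends (3) to coefficients in $N$. Rescaling removes the restriction to contractions. ∎

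### Step 2: weak observations cost little entropy

Let $Z=(Z_1,\dots,Z_r)$ be independent GUE matrices, with joint density proportional to $\exp(-k^2\|z\|_2^2/2)$.

**Lemma 4.** For every self-adjoint tuple $h$ and every Borel set $A$,
$$\mathbb P(Z\in A)\ge\mathbb P(Z+h\in A)^2e^{-k^2\|h\|_2^2}.$$

*Proof.* The density $L$ of $Z+h$ with respect to $Z$ satisfies $\mathbb E L(Z)^2=e^{k^2\|h\|_2^2}$. Apply Cauchy–Schwarz to $\mathbb E[1_A(Z)L(Z)]$. ∎

**Lemma 5.** The inclusion $T\subset N$ of Lemma 3 is noise-closed.

*Proof.* Let $y\in N$ lie in $W^*(T,s+\varepsilon x)$ for all $\varepsilon>0$. We may assume $\|x_j\|\le1$. Let $E$ be a full model of $\lambda_T$.

Fix $\delta>0$. Choose $p\in T\langle t\rangle$ with $\|p(X)-y\|_2<\delta$, and let $L$ bound $\|p^{(k)}\|$ on $\Delta_k$ for all $k$. Put
$$m_k=\sup_{a\in M_k,\ \|a\|\le L}\mu_k\{\xi\in E_k:\|p^{(k)}(\xi)-a\|_2<3\delta\}.$$
We claim that $\lim_\omega k^{-2}\log m_k=e_0$.

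Fix $\varepsilon>0$. Choose a polynomial $q$ over $T$ with $\|q(s+\varepsilon x)-y\|_2<\delta$. By Kaplansky density there are self-adjoint $f_j\in T\langle t\rangle$ with $\|f_j(X)\|\le1$ and
$$\|q(s+\varepsilon f(X))-p(X)\|_2<3\delta .$$
Use self-adjoint lifts of the $f_j$. For almost all $k$ and all $\xi\in E_k$, we have $\|f^{(k)}(\xi)\|_2^2\le2r$ and

$$\mathbb P\big(\|q^{(k)}(Z+\varepsilon f^{(k)}(\xi))-p^{(k)}(\xi)\|_2<3\delta\big)\ge\tfrac12 .\tag{4}$$

Indeed, suppose (4) fails at some $\xi_k\in E_k$ for almost all $k$. Pass to a subsequence of these $k$ along which $\xi_k$ and the finitely many lifted coefficients converge in $*$-moments to their $\omega$-limit. This contradicts Voiculescu's asymptotic freeness of GUE matrices from bounded deterministic matrices [AGZ, Theorem 5.4.5].

By Lemma 4, for almost all $k$ and every $\xi\in E_k$,
$$\mathbb P\big(\|q^{(k)}(Z)-p^{(k)}(\xi)\|_2<3\delta\big)\ge\tfrac14e^{-2r\varepsilon^2k^2}.$$
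By Fubini, for some value of $Z$ this event holds on a set of $\xi$ of measure at least $\frac14e^{-2r\varepsilon^2k^2}\mu_k(E_k)$. Project $q^{(k)}(Z)$, in 2-norm, onto the convex set $\{\|a\|\le L\}$. This does not increase its distance to any $p^{(k)}(\xi)$. Thus
$$\lim_\omega k^{-2}\log m_k\ge e_0-2r\varepsilon^2 .$$
Since $m_k$ does not depend on $\varepsilon$, the claim follows.

Choose $a_k$ attaining at least $m_k/2$, and let $a=(a_k)\in\mathcal M$. Apply Lemma 1(b) to the corresponding subsets of $E_k$. It gives $\lambda'\in K$ extending $\lambda_T$, under which $\|p(X)-a\|_2\le3\delta$. By (3), $\operatorname{dist}_2(p(X),T)\le3\delta$. Hence $\operatorname{dist}_2(y,T)\le4\delta$. Since $\delta$ was arbitrary, $y\in T$. ∎

### Step 3: mixing of all orders

Write $N\ominus T$ for the kernel in $N$ of the conditional expectation onto $T$. Weak convergence below is in $L^2$.

**Lemma 6.** Let $T\subset N$ be noise-closed. Let $x_1,\dots,x_r\in N\ominus T$, and let $a_0^{(i)},\dots,a_r^{(i)}$ be norm-bounded, weakly null sequences in $T$. Then
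$$w_i=a_0^{(i)}x_1a_1^{(i)}\cdots x_ra_r^{(i)}\longrightarrow0\quad\text{weakly}.$$

*Proof.* We use induction on $r$. The case $r=0$ is clear. By multilinearity, assume the $x_j$ are self-adjoint. Pass to a subsequence along which $w_i\to y\in N$ weakly. We must show that $y=0$. We suppress the index $i$ on the $a_j$.

*First, $y\perp T$.* For $b\in T$,
$$\tau(bw_i)=\tau(c_ix_1a_1\cdots a_{r-1}x_r),\qquad c_i=a_rba_0 .$$
Along a further subsequence, $c_i\to c\in T$ weakly. The contribution of $c_i-c$ tends to zero by the case $r-1$. If $r=1$, the contribution of $c$ is $\tau(cx_1)=0$. If $r\ge2$, it tends to zero by the case $r-2$, applied to $a_1x_2\cdots a_{r-1}$. So $\tau(by)=0$.

*Second, $y\in T$.* Put $z_j=s_j+\varepsilon x_j$. Expanding according to the first semicircular factor gives
$$a_0z_1a_1\cdots z_ra_r=\varepsilon^rw_i+\sum_{j=1}^r\varepsilon^{j-1}u_js_jv_j,$$
where
$$u_j=a_0x_1\cdots x_{j-1}a_{j-1},\qquad v_j=a_jz_{j+1}\cdots z_ra_r .$$
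By induction, $u_j$ is weakly null. The sequence $v_j$ is bounded in $N_j=W^*(N,s_l:l\ne j)$. Hence $u_j\otimes v_j$ is weakly null in $L^2(N_j)\otimes L^2(N_j)$.

Since $s_j$ is free from $N_j$, the map $u\otimes v\mapsto us_jv$ is an $L^2$-isometry. So $u_js_jv_j\to0$ weakly. Therefore $\varepsilon^ry$ is a weak limit of a bounded sequence in $W^*(T,s+\varepsilon x)$, and it belongs to that algebra. This holds for all $\varepsilon>0$, so $y\in T$.

The two statements give $y=0$. ∎

**Proof of Theorem 2.** Take $T$ and $\lambda_T$ from Lemma 3. By Lemma 5, only stationarity remains to be shown.

Let $\lambda'$ be an extension of $\lambda_T$ to $\mathcal M$ with entropy $e_0$. Then $\lambda'\in K$. In its realization, consider an alternating word in $N\ominus T$ and $\mathcal M\ominus T$ containing at least one letter of the second kind. It has the form
$$x\,a_0x_1a_1\cdots x_ra_r\,x',\qquad a_j\in\mathcal M\ominus T,\quad x_j\in N\ominus T,\quad x,x'\in N.$$
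Choose $a_j^{(i)}\in T$ as in (3). These sequences are weakly null, because $\tau(ba_j^{(i)})\to\tau(ba_j)=0$ for $b\in T$. By (3) and Lemma 6, the word has trace zero.

Multiplying such a word by an element of $T$ gives another such word. So its conditional expectation onto $T$ vanishes. Thus $N$ and $\mathcal M$ are free over $T$, and $\lambda'=\widehat\lambda_T$. ∎

**Lemma 7.** Let $E$ be a full model of a stationary law $\lambda_T$. For every finite $P\subset\mathcal M\langle t\rangle$ and every $\varepsilon>0$,
$$g(E\setminus\Gamma(\widehat\lambda_T;P,\varepsilon))<g(E).$$

*Proof.* Otherwise apply Lemma 1(b) to the difference. The resulting law extends $\lambda_T$ and has the same entropy, so it is $\widehat\lambda_T$. But the difference is disjoint from $\Gamma(\widehat\lambda_T;P,\varepsilon)$, a contradiction. ∎

We record the random matrix form of the result. Compare [ACDGM], where permutation invariance yields freeness over the diagonal.

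**Corollary 8.** Let $\mu_k$ be any probability measures on $\Delta_k$. There are events $E_k$ of probability $e^{-o(k^2)}$, a separable $T\subset\mathcal M$, and an algebra $N=W^*(T,X)$ with the following property. For every bounded deterministic sequence of tuples $y=(y_k)$, every $*$-polynomial $q$ and every $\varepsilon>0$, there is $c>0$ such that
$$\mu_k\big(|\operatorname{tr}q(x,y_k)-\tau_{N*_T\mathcal M}(q(X,y))|\ge\varepsilon\ \big|\ E_k\big)\le e^{-ck^2}$$
for almost all $k$.

*Proof.* Lemma 1(b), applied to $\Delta$, gives a law over $\mathbb C$ of entropy $0$. Apply Theorem 2, take a full model, and use Lemma 7. ∎

## 4. Proofs of Theorem A and Corollary B

From now on $\mu_k$ is normalized Lebesgue measure. The measure for a pair of tuples is the product of the measures for each.

**Proof of Theorem A.** Theorem 2 gives $T$ and $\rho$ satisfying (1) of the theorem, with $\lambda_T$ stationary. We show that property (2) holds for *every* stationary law.

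Identify $C$ with $\sigma(C)$. The inequality "$\le$" always holds, by subadditivity and monotonicity. Let $\nu$ be the law of $(X,Y)$ over $C$ in $W^*(T,X)*_TW^*(C,Y)$. Thus $X$ is free from $W^*(C,Y)$ over $T$ exactly when the given joint law is $\nu$.

Suppose $y=(y_k)$ in $\mathcal M$ has the same law over $C$ as $Y$. Then under $\widehat\lambda_T$ the pair $(X,y)$ has law $\nu$ over $C$. So Lemma 7 gives, for each full model $E$ of $\lambda_T$ and each $(P,\varepsilon)$,

$$\mu_k\{x\in E_k:(x,y_k)\in\Gamma_k(\nu;P,\varepsilon)\}\ge\tfrac12\mu_k(E_k)\quad\text{for almost all }k.\tag{5}$$

*Freeness implies additivity.* Let $F$ be a full model of $Y$ over $C$. For almost all $k$, the inequality in (5) holds simultaneously for all $y_k\in F_k$. Otherwise a sequence of exceptions would contradict (5). By Fubini,
$$g(\Gamma(\nu;P,\varepsilon))\ge g(E)+g(F).$$
Now take the infimum over $(P,\varepsilon)$.

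*Additivity implies freeness.* Let $J$ be an open full model of $(X,Y)$ over $C$. Its projection $F$ to the second tuple models $Y$. By Fubini there are $y_k\in F_k$ whose sections $E_k=\{x:(x,y_k)\in J_k\}$ satisfy
$$g(E)\ge g(J)-g(F)\ge\chi^\omega(X|\rho).$$
So $E$ is a full model of $\lambda_T$. By (5), for each $(P,\varepsilon)$ the set $J_k$ meets $\Gamma_k(\nu;P,\varepsilon)$ for almost all $k$. Hence the law modelled by $J$ is $\nu$. ∎

**Proof of Corollary B.** (1) Choose $\pi$ attaining the entropy of $X$ in formula (1), and in the limsup case choose $\omega$ as well. By Theorem A and induction,
$$\chi^\omega(X^1,\dots,X^m|\rho)=m\chi(X|B).$$
Subadditivity and monotonicity give the remaining inequalities.

(2) Choose $\pi$, and if necessary $\omega$, attaining the entropy of $(X,Y)$. Apply Theorem 2 to the joint tuple. Let $J$ be an open full model of the resulting stationary law over $T$, and let $E,F$ be its two projections. Then
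$$g(J)\le g(E)+g(F)\le\chi(X|B)+\chi(Y|B)=g(J).$$
So all three entropies are preserved over $T$, and $J_k$ has density $d_k=e^{-o(k^2)}$ in $E_k\times F_k$.

By Cauchy–Schwarz, the triples $(x,y,y')$ with $(x,y)\in J_k$ and $(x,y')\in J_k$ have density at least $d_k^2$ in $E_k\times F_k\times F_k$. Hence there are $y_k'$ for which the sets
$$J_k'=\{(x,y)\in J_k:(x,y_k')\in J_k\}$$
still form a full model.

On $J'$, the limiting law of $(x,y_k')$ over $T$ is that of $(X,Y)$. By Lemma 7, it is also the law of $(X,y')$ in $W^*(T,X,Y)*_T\mathcal M$. There $X$ and $y'$ are free over $T$. ∎

## 5. Amenable and atomic algebras

We use three known facts.

* **Amenable subalgebras.** Any two embeddings of a separable amenable algebra in $\mathcal M$ are unitarily conjugate. If separable $T_1,T_2\subset\mathcal M$ contain a common amenable subalgebra $D$, there is a unitary $v\in D'\cap\mathcal M$ such that $vT_1v^*$ and $T_2$ are free over $D$ (Popa [P, §4]).
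* **Associativity.** If $D\subset T\subset N$ and $D\subset Q$, then canonically
$$N*_DQ=N*_T(T*_DQ).\tag{6}$$
* **Concentration.** Consider Haar measure on $U(k_1)\times\dots\times U(k_m)$, with $m$ fixed and all $k_i$ comparable to $k$. Let $\varphi$ be $L$-Lipschitz for the normalized Hilbert–Schmidt metric. Then, for large $k$, $\varphi$ deviates from its mean by $\varepsilon$ with probability at most $e^{-ck^2}$. The constant $c>0$ depends only on $L$, $\varepsilon$ and the comparability constants [M, Theorem 5.17].

**Proof of Theorem C(1).** Only "$\ge$" needs proof, and we may assume the right side is finite. Choose $\pi:B\to\mathcal M$ optimal for $Y$. Its restriction to $D$ is optimal for $X$, since all embeddings of $D$ are conjugate.

Theorem A gives $T_1\supset D$ for $X$ and $T_2\supset B$ for $Y$. Conjugating the embedding of $T_1$ by a unitary in $D'\cap\mathcal M$, we arrange that $T_1$ and $T_2$ are free over $D$ in $\mathcal M$. This gives an embedding $\sigma$ of $C=T_1*_DT_2$.

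Work in $W^*(T_1,X)*_DW^*(T_2,Y)$, where $(X,Y)$ has the prescribed law over $B$. By (6), $Y$ is free from $C$ over $T_2$, and $X$ is free from $W^*(C,Y)$ over $T_1$. Two applications of Theorem A give
$$\chi^\omega(X,Y|B)\ge\chi^\omega(X,Y|\sigma)=\chi^\omega(X|D)+\chi^\omega(Y|\sigma)=\chi^\omega(X|D)+\chi^\omega(Y|B).\qquad∎$$

**Proposition 9.** If $B\subset\mathcal M$ is purely atomic, every law over $B$ of finite free entropy is stationary. Thus Theorem A holds with $T=B$.

*Proof.* Let $\lambda_B$ have entropy $e_0>-\infty$, and define $K$ as in Section 3. Let $a$ be a finite tuple in $\mathcal M$, let $q$ be a $*$-polynomial over $B$, and let $v\in B'\cap\mathcal M$ be unitary. We first show that

$$\lambda(q(t,a))=\lambda(q(t,vav^*))\qquad\text{for every }\lambda\in K.\tag{7}$$

By 2-norm approximation, assume $v=vz+(1-z)$ for a central projection $z\in B$ with $Bz$ finite-dimensional. Lift matrix units of $Bz$ to exact matrix units in $M_k$, with unit $z_k$. Let $U_k$ be the group of unitaries that commute with these matrix units and act as the identity on $1-z_k$.

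The group $U_k$ is a product of unitary groups of sizes comparable to $k$. Every sequence from $(U_k)$ commutes with $B$ in $\mathcal M$, and $v$ has a lift $v_k\in U_k$.

Let $E$ be an open full model of $\lambda$ restricted to $W^*(B,a,v)$. The sets $E_k'=\bigcup_{u\in U_k}uE_ku^*$ model $\lambda_B$, so $g(E')=g(E)=e_0$. Since Lebesgue measure is invariant under conjugation,
$$\mu_k(E_k)=\int_{E_k'}\mathrm{Haar}\{u\in U_k:uxu^*\in E_k\}\,d\mu_k(x).$$
So for some $x_k$, the set $\Omega_k=\{u:ux_ku^*\in E_k\}$ has Haar measure $e^{-o(k^2)}$.

The functions $u\mapsto\operatorname{tr}q^{(k)}(ux_ku^*,a_k)$ are uniformly Lipschitz. They converge uniformly to the left side of (7) on $\Omega_k$, and to the right side on $v_k^*\Omega_k$. By concentration, both limits equal the limit of the means. This proves (7).

Now fix $\lambda\in K$ and $a$. Apply Theorem 2 to $\lambda|_{W^*(B,a)}$. We obtain a stationary $\lambda_T$, with $\widehat\lambda_T\in K$. By Popa's theorem, choose $v\in B'\cap\mathcal M$ so that $vav^*$ is free from $T$ over $B$.

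Under $\widehat\lambda_T$, identity (6) shows that $X$ is free from $vav^*$ over $B$. By (7), $X$ is also free from $a$ over $B$. The laws $\lambda$ and $\widehat\lambda_T$ agree over $W^*(B,a)$, and $a$ was arbitrary. Hence $\lambda=\widehat\lambda_B$. ∎

## 6. Counterexamples and the end of the proof

**Lemma 10.** Let $A=A^*$, with $W^*(B,A)$ embeddable. Let $S$ be a standard semicircular variable free from $W^*(B,A)$. Suppose that $A\in W^*(B,A+cS)$ for every $c>0$. Then, for all $\eta>0$ and all $\omega$,
$$\chi^\omega(S+\eta A|B)=\tfrac12\log2\pi e .$$

*Proof.* Put $X=S+\eta A$. By monotonicity, translation invariance, and Theorem C(1) with $D=\mathbb C$,
$$\chi^\omega(X|B)\ge\chi^\omega(S|W^*(B,A))=\chi^\omega(S)=\tfrac12\log2\pi e .$$

For the reverse inequality, take an optimal embedding of $B$, and let $T,\rho$ be given by Theorem 2. By hypothesis, $A\in W^*(B,X)$. Let $s$ be a further free semicircular variable. Then $s+\varepsilon X$ is $\varepsilon\eta A$ plus a semicircular variable free from $W^*(B,A)$. So $A\in W^*(B,s+\varepsilon X)$ for all $\varepsilon>0$.

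Since $T$ is noise-closed, $A\in T$. Therefore
$$\chi^\omega(X|B)=\chi^\omega(X|\rho)=\chi^\omega(S|\rho)\le\chi^\omega(S).\qquad∎$$

**Proof of Theorem C(3).** Suppose $B$ is purely atomic and (2) holds with finite values. Choose $\pi$, and if necessary $\omega$, attaining the joint entropy. Subadditivity then forces
$$\chi^\omega(X,Y|\pi)=\chi^\omega(X|\pi)+\chi^\omega(Y|\pi).$$
By Proposition 9, $X$ and $Y$ are free over $B$.

If $B$ is not purely atomic, choose a nonzero central projection $z$ with $Bz$ diffuse, and a Haar unitary $u$ of $Bz$. In the embeddable algebra $B\otimes\mathbb C^2$ put $A=z\otimes(1,-1)$. Let $S,S'$ be a standard semicircular pair free from this algebra, and set
$$X=A+S,\qquad Y=A+S'.$$
The elements $u^jS(u^*)^j$, $j\ge1$, are orthogonal in $L^2$. Hence, for every $c>0$,
$$\frac1m\sum_{j=1}^mu^j(A+cS)(u^*)^j\longrightarrow A\quad\text{in }L^2 .$$
So Lemma 10 applies to $X$ and to $Y$. Also
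$$\chi^\omega(X,Y|B)\ge\chi^\omega(S,S'|B\otimes\mathbb C^2)=\log2\pi e.$$
Thus (2) holds with finite values for every $\omega$, and hence also for $\chi$. But $A\notin B$ belongs to both $W^*(B,X)$ and $W^*(B,Y)$. So $X$ and $Y$ are not free over $B$. ∎

For C(2) we use the following result. It is stated in the introduction of [ALT], and builds on [T] and on examples of Kun and Thom.

> **Theorem (Alekseev–Liu–Thom).** Let $H<G$ be groups with property (T). Suppose that $H$ is not normal and that $\{\gamma\in G:\gamma H\gamma^{-1}\subset H\}$ generates $G$. Then $L(G*_HG)$ is not embeddable. Such pairs exist with $G$ residually finite.

**Proof of Theorem C(2).** Take such a pair with $G$ residually finite, so that $L(G)$ is embeddable. Since $G$ is finitely generated, it has generators $\gamma_1,\dots,\gamma_m$ with $\gamma_jH\gamma_j^{-1}\subset H$. The group $H$ is infinite, since otherwise these inclusions would be equalities and $H$ would be normal.

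Let $Q$ be a diffuse separable embeddable algebra containing the given algebra. Let $(e_{ij})_{i,j=0}^m$ be the matrix units of $M_{m+1}$, and put
$$B_0=M_{m+1}\otimes L(H),\qquad N_0=M_{m+1}\otimes L(G),\qquad B=B_0*Q,$$
$$A=\sum_{j=1}^m\big(e_{0j}\otimes u_{\gamma_j}+e_{j0}\otimes u_{\gamma_j}^*\big).$$
Then $B$ is a II$_1$ factor, being a free product of diffuse algebras. The algebra $W^*(B,A)=N_0*Q$ is embeddable.

Let $S$ be a standard semicircular variable free from $N_0*Q$, and let $h_1,h_2,\dots$ be distinct elements of $H$. For $c>0$ and each $j$, consider
$$\frac1L\sum_{l=1}^L(e_{00}\otimes u_{\gamma_jh_l\gamma_j^{-1}})(A+cS)(e_{jj}\otimes u_{h_l}^*)\ \in\ W^*(B,A+cS).$$
Each term coming from $A$ equals $e_{0j}\otimes u_{\gamma_j}$. The terms coming from $S$ are orthogonal in $L^2$, so their average tends to zero. Hence $A\in W^*(B,A+cS)$. By Lemma 10, $X=S+\eta A$ has entropy $\frac12\log2\pi e$ over $B$, for all $\eta>0$ and all $\omega$.

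Put $N=W^*(B,X)=N_0*Q*W^*(S)$, and let $X,Y$ be the two copies of $X$ in $N*_BN$. They are free over $B$. The two copies of $S$ form a free semicircular pair free from $B$, and they lie within $\eta\|A\|$ of $X$ and $Y$ in norm.

On $N_0$, the conditional expectations onto $B$ and onto $B_0$ coincide. So the two copies of $N_0$ are free over $B_0$. Consequently
$$W^*(B,X,Y)\supset N_0*_{B_0}N_0=M_{m+1}\otimes L(G*_HG),$$
and this algebra is not embeddable. A nonempty model of $(X,Y)$ over any embedding of $B$ would embed it in $\mathcal M$. Thus $\chi^\omega(X,Y|B)=-\infty$ for every $\omega$. Formula (1) gives the same three values for $\chi$. ∎
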